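\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{The range of validity of binomial-type formulas for placements on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schneider proved that, for fixed $k$ and large $n$, the non-overlapping placements of figures of total weight $k$ on a $d$-dimensional torus of side $n$ are counted by $p_k(n^d)$, where the polynomials $p_k$ are of binomial type. We let $k$ grow with $n$. We locate the first error in this formula, which occurs when $k$ has order $n$, and show that it stays correct up to an exponentially small relative error until $k$ has order $n^d$. For dominoes in any dimension $d\ge2$, we show that on some tori it becomes exponentially wrong strictly before close packing, although the domino model has no phase transition. As $d\to\infty$ we find the threshold between these two behaviors: it occurs when about $59.8\%$ of the cells are covered. We also give an application to chromatic polynomials of toroidal grids.
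\end{abstract}

\maketitle

\section{Introduction}

Polynomials $p_0,p_1,p_2,\dots$ are said to be of binomial type when there is a power series $A$ with constant term $1$ such that
\begin{equation}\label{bintype}
\sum_{k\ge0}p_k(N)x^k=A(x)^N .
\end{equation}
Schneider \cite{Sch} showed that such sequences count placements of polyominoes on tori. For example, let $f_k$ be the number of ways to put $k$ disjoint dominoes on a $d$-dimensional torus of side $n$, and let $N=n^d$. His main theorem gives a sequence of binomial type with $f_k=p_k(N)$ once $n$ is large enough in terms of $k$, and does the same for any weighted set of figures. In this paper we ask how large $k$ may be.

The best explicit ranges we know of are due to Kong, who has a polynomiality theorem for finite-range hard-core models. In the plane it gives exactness for $n>k+1$ in the case of dominoes, and for $n>(a-1)k+1$ in the case of rods with $a$ cells; see the statements in \cite[Section 2]{Ko1} and \cite[Proposition 2.1]{Ko2}. The principle that errors come from clusters winding around the torus goes back at least to Lebowitz and Percus \cite{LP}. Our first result, Theorem \ref{exact}, makes it precise for all sets of figures and all tori, and computes the first error. For rods the formula holds when $(a-1)k<n$ and fails at the next $k$.

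An exact formula of this kind only reaches $k$ of order $n$, while the torus has room for order $n^d$ figures. Our second result, Theorem \ref{dense}, says that the same polynomials satisfy
\begin{equation}\label{approx}
p_k(n^d)=\bigl(1+O(e^{-cn})\bigr)f_k\qquad\text{for all }k\le\rho n^d,
\end{equation}
with an explicit $\rho>0$. It applies to every finite set of figures containing one of weight $1$. Cluster expansions at fixed particle number were developed by Pulvirenti and Tsagkarogiannis \cite{PT}, and exponentially small finite-size errors at fixed activity are discussed in \cite{ISR}. Our proof of \eqref{approx} uses the local limit method of Dobrushin and Tirozzi \cite{DT} and of Jain, Perkins, Sah and Sawhney \cite{JPSS}.

Our main results concern the point at which \eqref{approx} stops being true. By a theorem of Heilmann and Lieb \cite{HL}, dominoes have no phase transition, so one might expect \eqref{approx} for every $\rho<1/2$. This is false. Theorem \ref{fail} shows that in every dimension $d\ge2$ the polynomials overshoot by a factor $e^{cN}$ at a density below $1/2$, on a sequence of twisted tori. Theorem \ref{threshold} shows that on the ordinary tori the threshold density tends, as $d\to\infty$, to the root $\rho^*\approx0.2989$ of
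\begin{equation}\label{rhostar}
\tfrac12+\rho+\rho\log(2\rho)+(1-2\rho)\log\bigl(\tfrac12-\rho\bigr)=0 .
\end{equation}
The cause is the singularity of $A$ on the negative axis, known as the Yang--Lee edge. Its exponent has been estimated numerically \cite{BP}; we need a rigorous bound, which we prove in Lemma \ref{edge}. We do not determine the threshold for a fixed $d$.

Section \ref{defs} fixes notation and constructs the $p_k$. Section \ref{secexact} treats the exact range, Section \ref{secdense} positive densities, and Section \ref{secdom} dominoes. In Section \ref{secchrom} we sharpen Schneider's solution of Stanley's problem on chromatic polynomials.

\section{Background and Definitions}\label{defs}

The letters $c$ and $C$ denote positive constants, which may change from line to line and never depend on $k$ or on the torus.

\begin{definition}
A \emph{torus} is a quotient $\Z^d/\Lambda$ by a subgroup of finite index $N$. Its \emph{width} $\ell$ is the least value of $\|\gamma\|_\infty$ over nonzero $\gamma\in\Lambda$. We write $T_n^d$ for the torus with $\Lambda=n\Z^d$.
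\end{definition}

\begin{definition}
A \emph{figure} is a nonempty finite subset of $\Z^d$. We fix a set $S$ of figures with positive integer weights, finitely many of each weight. A \emph{tile} is a pair $(\varphi,v)$, where $\varphi\in S$ and $v$ is a point of $\Z^d$ or of a torus. It occupies the cells $\varphi+v$ and has the weight of $\varphi$. On a torus we allow only figures that project injectively. A \emph{placement} is a set of pairwise disjoint tiles. We let $f_k(\Lambda)$ be the number of placements of total weight $k$, and put
\[
Z_\Lambda(x)=\sum_kf_k(\Lambda)x^k,\qquad F_\Lambda=N^{-1}\log Z_\Lambda .
\]
\end{definition}

Fix an order on the edges of each complete graph $K_m$. If $T$ is a spanning tree of $K_m$, call an edge $ij\notin T$ \emph{active} if it is the largest edge of the cycle it forms with $T$.

\begin{definition}
A \emph{cluster} consists of a spanning tree $T$ of some $K_m$ and tiles $t_1,\dots,t_m$, not necessarily distinct, such that $t_i$ and $t_j$ overlap when $ij\in T$ and are disjoint when $ij$ is active. Its weight $w$ is the sum of the weights of the $t_i$.
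\end{definition}

For any finite set of available tiles, the generating function $Z$ of placements satisfies
\begin{equation}\label{mayer}
\log Z(x)=\sum_{\text{clusters}}\frac{(-1)^{m-1}}{m!}\,x^{w}.
\end{equation}
This is the Mayer expansion combined with a tree identity of Penrose type; see \cite[Section 2]{SS}. Indeed, the Mayer expansion gives a tuple $(t_1,\dots,t_m)$ the coefficient $\frac1{m!}\sum_G(-1)^{|E(G)|}$, summed over the connected spanning subgraphs of its overlap graph. By Whitney's broken-circuit theorem, the sum is $(-1)^{m-1}$ times the number of trees that make the tuple a cluster.

\begin{definition}
Let $F(x)$ be the sum \eqref{mayer} over clusters in $\Z^d$ up to translation. Put $A=e^F$, and define $p_k$ by \eqref{bintype}. Let $F^+$ be the same sum without the signs, and let $R$ be its radius of convergence.
\end{definition}

If all weights are $1$, then $F^+(x)=-F(-x)$.

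\begin{definition}
The polynomials $p_k$ are \emph{accurate up to density $\rho$} if there are $c,C>0$ such that
\[
|p_k(N)-f_k(\Lambda)|\le e^{-c\ell}f_k(\Lambda)
\]
for every torus with $\ell\ge C\log(2N)$ and every $k\le\rho N$.
\end{definition}

The condition on $\ell$ holds for $T_n^d$ when $n$ is large, so accuracy implies \eqref{approx}.

\section{Exact Polynomiality}\label{secexact}

In this section we find where $f_k(\Lambda)$ and $p_k(N)$ first differ.

\begin{definition}
A \emph{ring} is a sequence of tiles $t_1,\dots,t_m$ in $\Z^d$, with $m\ge1$, such that consecutive tiles overlap and $t_m$ overlaps $t_1+\gamma$ for some nonzero $\gamma\in\Lambda$. Let $L=L(\Lambda)$ be the least total weight of a ring, or $\infty$ if there is none.
\end{definition}

\begin{theorem}\label{exact}
We have $f_k(\Lambda)=p_k(N)$ for all $k<L$. If $L$ is finite and every ring of weight $L$ has at least three tiles, then
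\[
f_L(\Lambda)-p_L(N)=\sum_X(-1)^{|X|},
\]
where $X$ runs over the sets of tiles on the torus that are projections of rings of weight $L$. In particular, if all weights are $1$ and $3\le L<\infty$, then $f_L(\Lambda)\ne p_L(N)$.
\end{theorem}

The vector $\gamma$ of a ring is a sum of $m$ vectors, the $i$th of which is a difference of two cells of $t_i$. Hence $L\to\infty$ as $\ell\to\infty$, so the $p_k$ are Schneider's polynomials. For finite $S$ we get $L\ge c\ell$.

\begin{lemma}\label{lift}
There is an injection, preserving $m$ and $w$, from clusters on the torus to clusters in $\Z^d$ up to translation by $\Lambda$. Suppose that no ring with at most two tiles has weight at most $k$. Then a cluster of weight $k$ lies outside the image exactly when, for some active edge $ij$, the tiles $t_i$ and $t_j$ have overlapping projections. In that case the path from $i$ to $j$ in $T$ is a ring.
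\end{lemma}

\begin{proof}
Given a cluster on the torus, lift $t_1$, and then lift the other tiles along $T$ so that neighbors overlap. Disjoint tiles have disjoint lifts, so the result is a cluster. Projection recovers the original, so the map is injective.

Now take a cluster of weight $k$ in $\Z^d$. Its figures project injectively, since otherwise one tile would be a ring. It is determined up to $\Lambda$ by its projection, since two different lifts across an edge of $T$ would give a ring with two tiles. So it lies in the image exactly when its projection is a cluster. This fails exactly when $t_j$ overlaps $t_i+\gamma$ for an active $ij$ and some $\gamma\in\Lambda$, and here $\gamma\neq0$ because $t_i$ and $t_j$ are disjoint.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{exact}}]
The series $NF$ is the sum over clusters in $\Z^d$ up to $\Lambda$. By Lemma \ref{lift} it agrees with $NF_\Lambda$ in degrees below $L$. Exponentiating gives the first claim, and shows that $f_L-p_L=N[x^L](F_\Lambda-F)$.

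Let $t_1,\dots,t_m$ be a ring of weight $L$, with $m\ge3$. Suppose $t_j$ overlaps $t_i+\eta$, where $\eta\in\Lambda$, $i<j$ and $(i,j)\ne(1,m)$. Then $\eta=0$, or else $t_i,\dots,t_j$ is a lighter ring. Also $j=i+1$ and $t_i\ne t_j$, or else we could delete a tile. The same applies to the cyclic shifts of the ring, such as $t_2,\dots,t_m,t_1+\gamma$. So its projection $X$ consists of $m$ distinct tiles whose overlap graph is a cycle.

By Lemma \ref{lift}, a cluster of weight $L$ outside the image projects to an ordering of such a set $X$, and its tree is the cycle with its largest edge removed. Conversely, each of the $m!$ orderings of $X$ determines this tree, and lifting along it gives one cluster outside the image. Thus $X$ contributes $(-1)^{m-1}$ to $N[x^L](F-F_\Lambda)$.
\end{proof}

\begin{corollary}
Let $S$ consist of the $d$ straight rods with $a\ge2$ cells, each of weight $1$, and let $n>2(a-1)$. On $T_n^d$ we have $f_k=p_k(n^d)$ whenever $(a-1)k<n$, and equality fails at the next $k$. For dominoes, $f_n-p_n(n^d)=(-1)^ndn^{d-1}$.
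\end{corollary}

\begin{proof}
Each rod contributes at most $a-1$ to $\|\gamma\|_1$, and rods along one line give a ring with $\lceil n/(a-1)\rceil$ tiles. So this number is $L$. For $a=2$ the sets $X$ are the $dn^{d-1}$ straight cycles.
\end{proof}

\section{Positive Density}\label{secdense}

Throughout this section $S$ is finite and contains a figure of weight $1$. Let $\Delta$ be the largest number of tiles of $\Z^d$ that overlap a given tile, itself included, and write $\rho(\lambda)=\lambda F'(\lambda)$.

\begin{theorem}\label{dense}
We have $R>0$, the function $\rho(\lambda)$ is strictly increasing on $[0,R)$, and the $p_k$ are accurate up to density $\rho(\lambda_1)$ for every $\lambda_1<R$. If all weights are $1$, they are accurate up to density $2|S|/(9\Delta)$.
\end{theorem}

We will compare the Cauchy integrals for $f_k$ and $p_k$. The first lemma, a conditioning argument as in \cite{DT,JPSS}, confines them to a short arc.

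\begin{lemma}\label{minor}
For each $\lambda_1>0$ there is $c>0$ such that, for large $\ell$,
\[
|Z_\Lambda(\lambda e^{i\theta})|\le Z_\Lambda(\lambda)\,e^{-cN\lambda\theta^2}\qquad(0<\lambda\le\lambda_1,\ |\theta|\le\pi).
\]
\end{lemma}

\begin{proof}
Choose a random placement with probability proportional to $\lambda^w$, where $w$ is its weight. We must bound $|\mathbb Ee^{i\theta w}|$. Choose greedily a set $X$ of at least $N/\Delta^2$ tiles of weight $1$ such that no tile overlaps two of them. Call $t\in X$ \emph{free} if no tile of the placement other than $t$ overlaps $t$, and let $U$ be the number of free tiles.

Given the placement outside $X$, the free tiles are present independently with probability $\lambda/(1+\lambda)$. Hence $|\mathbb Ee^{i\theta w}|\le\mathbb Eq^U$, where
\[
q=|1+\lambda e^{i\theta}|/(1+\lambda)\le1-c\lambda\theta^2 .
\]
The tiles not overlapping a given $t\in X$ determine which other members of $X$ are free. Conditionally on those tiles, $t$ is free with probability at least some $\beta=\beta(S,\lambda_1)>0$, because at most $\Delta$ tiles remain undecided. Therefore $\mathbb Eq^U\le(1-\beta(1-q))^{|X|}$.
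\end{proof}

Letting $\ell\to\infty$, we obtain
\begin{equation}\label{minorF}
\operatorname{Re}F(\lambda e^{i\theta})\le F(\lambda)-c\lambda\theta^2
\end{equation}
on any domain where $F_\Lambda\to F$. When $k=N\rho(\lambda)$ is an integer, we put
\[
M=A(\lambda)^N\lambda^{-k},\qquad
J=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}A(\lambda e^{i\theta})^N(\lambda e^{i\theta})^{-k}\,d\theta,
\]
where $\theta_0>0$ is a small constant.

\begin{lemma}\label{saddle}
Suppose that for large $\ell$ the $F_\Lambda$ are analytic and uniformly bounded on a bounded simply connected domain containing $[0,\lambda_1]$. Then $F$ continues to this domain and $\rho'\ge c$ on $[0,\lambda_1]$. If, moreover,
\begin{equation}\label{need}
|p_k(N)-J|\le CMe^{-ck}\qquad\text{whenever }k=N\rho(\lambda),\ 0<\lambda\le\lambda_1,
\end{equation}
then the $p_k$ are accurate up to density $\rho(\lambda_1)$.
\end{lemma}

\begin{proof}
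By Theorem \ref{exact}, $F_\Lambda-F$ vanishes to order at least $L\ge c\ell$ at $0$. By Vitali's theorem $F$ continues to the domain and $F_\Lambda\to F$ there. The Schwarz lemma, transported by a Riemann map, gives $|F_\Lambda-F|\le Ce^{-cL}$ on a compact neighborhood of $[0,\lambda_1]$. We take $\theta_0$ so small that the arcs defining $J$ lie in this neighborhood. There $Z_\Lambda=A^N(1+O(Ne^{-cL}))$, provided $\ell\ge C\log(2N)$.

Next, we have
\[
F(\lambda e^{i\theta})=F(\lambda)+i\theta\rho(\lambda)-\tfrac12\lambda\rho'(\lambda)\theta^2+O(\lambda|\theta|^3).
\]
With \eqref{minorF} this gives $\rho'\ge c$, so $k$ and $N\lambda$ have the same order. Substituting $\theta=\xi/\sqrt{N\lambda}$ and using \eqref{minorF} for the tails gives $J\sim M/\sqrt{2\pi N\lambda\rho'(\lambda)}$, uniformly as $k\to\infty$.

For $k<L$ there is nothing to prove. For $L\le k\le N\rho(\lambda_1)$, Cauchy's formula and Lemma \ref{minor} give $|f_k-J|\le CM(Ne^{-cL}+e^{-ck})$. By this and \eqref{need}, both $f_k/J$ and $p_k/J$ are $1+O(N^{3/2}e^{-cL})$. This is enough when $\ell\ge C\log(2N)$ with $C$ large.
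\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dense}}]
Up to translation there are at most $m^{m-2}|S|\Delta^{m-1}$ clusters with $m$ tiles, so $R>0$. Lemma \ref{lift} gives $|F_\Lambda(x)|\le F^+(|x|)$ for $|x|<R$. So Lemma \ref{saddle} applies to a disk of radius between $\lambda_1$ and $R$, and \eqref{need} follows from Cauchy's formula on $|x|=\lambda$ and \eqref{minorF}.

If all weights are $1$, then $R\ge1/(e\Delta)$. In the random placement of Lemma \ref{minor}, the probability that a tile is present is $\lambda$ times the probability that its cells are all empty. This is at most $\lambda$ for every tile, and therefore at least $\lambda(1-\Delta\lambda)$. Thus $\rho(\lambda)\ge|S|\lambda(1-\Delta\lambda)$, and we take $\lambda_1=1/(3\Delta)$.
\end{proof}

\section{The Threshold for Dominoes}\label{secdom}

In this section $S$ consists of the $d$ dominoes, each of weight $1$, and $D=2d$. For $\ell\ge3$, placements are the matchings of a $D$-regular graph, and close packing has density $1/2$.

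For any $N$, put $n=\lfloor N^{1/d}\rfloor$ and
\[
\Lambda_N=\{v\in\Z^d: v_1+nv_2+\dots+n^{d-1}v_d\equiv0 \pmod N\}.
\]
This twisted torus has $N$ cells. Its width is at least $n$, because for $0<\|v\|_\infty<n$ the sum is nonzero and less than $n^d$ in absolute value. Steps in the first direction form a Hamiltonian cycle, so $f_k(\Lambda_N)>0$ for $k\le N/2$.

\begin{theorem}\label{fail}
For every $d\ge2$ there are $\rho<1/2$ and $c>0$ such that, for infinitely many $N$, some $k\le\rho N$ satisfies $|p_k(N)|\ge e^{cN}f_k(\Lambda_N)$.
\end{theorem}

\begin{theorem}\label{threshold}
Let $\rho^*$ be the unique root of \eqref{rhostar} in $(0,1/2)$.
\begin{enumerate}
\item[(a)] If $\rho_1<\rho^*$ and $d$ is large enough, the $p_k$ are accurate up to density $\rho_1$.
\item[(b)] If $\rho^*<\rho_1<\rho_2<1/2$ and $d$ is large enough, there is $c>0$ with the following property. For every torus of sufficiently large width, and in particular for $T^d_n$ with $n$ large, some $k\in[\rho_1N,\rho_2N]$ satisfies $|p_k(N)|\ge e^{cN}f_k(\Lambda)$.
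\end{enumerate}
\end{theorem}

\subsection{The singularity on the negative axis}

For a finite graph $G$, let $Z_G$ be the generating function of its matchings, and let $\mu_G(t)=t^{|V(G)|}Z_G(-t^{-2})$. The \emph{path tree} at a vertex $v$ is the tree of self-avoiding walks from $v$, in which a walk is adjacent to its one-step extensions. We use three known results.

\begin{itemize}
\item (Heilmann and Lieb \cite{HL}.) The zeros of $\mu_G$ are real and are interlaced by those of $\mu_{G-v}$. If all degrees are at most $D$, the zeros have absolute value at most $2\sqrt D$.
\item (Godsil \cite{Go}.) The sum of the $j$th powers of the zeros is the sum over $v$ of the number of closed walks of length $j$ at the root of the path tree at $v$. If $G$ is connected, the largest zero is the spectral radius of any of its path trees.
\item (Davies, Jenssen, Perkins and Roberts \cite{DJPR}.) If $G$ is $D$-regular on $N$ vertices and $\lambda>0$, then $Z_G(\lambda)^{1/N}\le Z_{K_{D,D}}(\lambda)^{1/(2D)}$.
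\end{itemize}

Let $\nu_\Lambda$ be the law of the square of a uniformly chosen zero for the torus graph. As $\ell\to\infty$ it converges to a law $\nu$ whose $j$th moment $m_j$ counts closed walks of length $2j$ at the root of the path tree of $\Z^d$. Up to squaring, $\nu$ is the matching measure studied in \cite{ACH}. We have
\begin{equation}\label{rep}
F(x)=\frac12\int\log(1+\sigma x)\,d\nu(\sigma),
\end{equation}
and likewise for $F_\Lambda$. So the largest point of the support of $\nu$ is $1/R\le4D$. By Lemma \ref{lift}, $\nu_\Lambda$ is also supported in $[0,1/R]$. Hence $F_\Lambda\to F$ locally uniformly on $\mathbb C\setminus(-\infty,-R]$.

If $H$ is a finite subgraph of $\Z^d$ or of a torus, the series \eqref{mayer} for $\log Z_H$ is dominated by a multiple of $F^+$. Therefore
\begin{equation}\label{pos}
Z_H(-r)>0\qquad(0\le r<R).
\end{equation}

\begin{lemma}\label{half}
We have $F^+(R)\le\log2$. Thus $A$ is continuous on $|x|\le R$ and satisfies $1/2\le|A|\le2$ there.
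\end{lemma}

\begin{proof}
Evaluate everything at $-r$, where $0<r<R$. Let $H$ be the graph induced on the points of $[-n,n]^d$ that are lexicographically at most $0$. Then $\log(Z_H/Z_{H-0})$ is the sum over clusters in $H$ that cover $0$. Every cluster in $\Z^d$ has exactly one translate whose last cell is $0$, so $Z_H/Z_{H-0}\to A(-r)$ as $n\to\infty$.

The graphs $H$ and $-H$ share only the vertex $0$. By \eqref{pos},
\[
0<Z_{H\cup(-H)}=2Z_HZ_{H-0}-Z_{H-0}^2 .
\]
Hence $e^{-F^+(r)}=A(-r)\ge1/2$.
\end{proof}

For $d=1$ the singularity at $-R$ is a square root. The next lemma shows that in higher dimensions it is strictly milder. Both theorems depend on the inequality $2/3>1/2$.

\begin{lemma}\label{edge}
There are an absolute constant $C$ and constants $c_d>0$ such that, for $d\ge2$ and $0<t\le1$,
\[
0\le F(-(1-t)R)-F(-R)\le Ct^{2/3},\qquad
c_dt^d\le\nu\Bigl(\Bigl[\frac{1-t}R,\frac1R\Bigr]\Bigr)\le Ct^{2/3}.
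\]
\end{lemma}

\begin{proof}
Let $R/2\le r<R$. Give each vertex $v$ of a graph $G$ a variable $y_v$, and put
\[
\Xi_G=\sum_{\text{matchings }\mathcal M}(-r)^{|\mathcal M|}\prod_{v\text{ uncovered}}y_v .
\]
For $u\ne v$ we have the identity of Heilmann and Lieb
\begin{equation}\label{CD}
\Xi_{G-u}\Xi_{G-v}-\Xi_G\Xi_{G-u-v}=\sum_Pr^{|E(P)|}\,\Xi_{G-V(P)}^2,
\end{equation}
summed over paths $P$ from $u$ to $v$. It follows by induction on applying the recurrence $\Xi_G=y_u\Xi_{G-u}-r\sum_{u'\sim u}\Xi_{G-u-u'}$ to $G$ and to $G-v$.

Take $G=T_n^d$, and evaluate at $y\equiv1$, where every $\Xi_H$ with $H\subseteq G$ is positive by \eqref{pos}. The value of $\Xi_{G-u}$ does not depend on $u$. Put
\[
g_n=\Xi_{G-u}/\Xi_G,\qquad \Gamma(u,v)=\Xi_{G-u-v}/\Xi_{G-u}.
\]
By \eqref{CD}, $\Gamma\le g_n$. Now differentiate \eqref{CD} with respect to $y_z$, for a third vertex $z$, before evaluating. Since $\partial\Xi_H/\partial y_z$ is $\Xi_{H-z}$ or $0$, the right side stays nonnegative, and so
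\[
\Xi_{G-u-z}\Xi_{G-v}+\Xi_{G-u}\Xi_{G-v-z}\ge\Xi_{G-z}\Xi_{G-u-v}.
\]
This is the triangle inequality $\Gamma(u,v)\le\Gamma(u,z)+\Gamma(z,v)$. For adjacent $u$ and $v$, the recurrence and symmetry give $\Gamma(u,v)\le1/(rD)\le8$. Hence $\Gamma(0,v)\le8\|v\|_1$.

When all variables equal $y$, we have $N^{-1}\log\Xi_G=\frac12\int\log(y^2-r\sigma)\,d\nu_\Lambda$. Its first two derivatives at $y=1$ give
\[
g_n=\int\frac{d\nu_\Lambda}{1-r\sigma}\ge1,\qquad
g_n+2r\frac{dg_n}{dr}=g_n^2+g_n\sum_{v\ne0}\bigl(g_n-\Gamma(0,v)\bigr).
\]
Let $n\to\infty$, and put $g(r)=\int(1-r\sigma)^{-1}d\nu$. We obtain
\[
2rg'\ge g\sum_{v\in\Z^d\setminus\{0\}}\max(g-8\|v\|_1,0).
\]
If $g\ge16$, at least $g^2/256$ nonzero points of $\Z^2$ have $\|v\|_1\le g/16$, so $rg'\ge g^4/1024$. Since $g$ is increasing, we can then integrate $(g^{-3})'$ over $[r,R)$ to get $g(r)^{-3}\ge\frac3{1024}\log(R/r)$. By monotonicity, $g((1-t)R)\le Ct^{-1/3}$ for all $0<t\le1$.

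The bound on $F$ now follows from $-\frac d{dr}F(-r)=(g-1)/(2r)$ for $t\le1/2$, and from Lemma \ref{half} for $t>1/2$. The upper bound on $\nu$ follows because $1-(1-t)R\sigma\le2t$ on the interval in question.

For the lower bound, let $\mathcal A$ be the adjacency operator of the path tree of $\Z^d$. Since $m_j\le\|\mathcal A\|^{2j}$, we have $\|\mathcal A\|^2\ge1/R$. Let $\xi$ be the largest zero of $\mu$ for a cube with $a\geq 2$ vertices on a side. Partition $\Z^d$ into such cubes, and delete the edges of the tree whose step joins two different cubes. Each remaining component is a subtree of a path tree of the cube, so the resulting operator has norm at most $\xi$. Its average over all translates of the partition is $(1-1/a)\mathcal A$. Hence $\xi^2\ge(1-1/a)^2/R$.

If $a+1$ divides $n$, then $T_n^d$ has an induced subgraph consisting of $N/(a+1)^d$ disjoint cubes. By interlacing, $\nu_\Lambda([\xi^2,\infty))\ge(a+1)^{-d}$. This passes to the limit, and we take $a=\lceil2/t\rceil$.
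\end{proof}

\subsection{Fixed dimension}

\begin{lemma}\label{gap}
If $d\ge2$, there is $\lambda>0$ with $\lambda/A(\lambda)^2>4R$.
\end{lemma}

\begin{proof}
The inequality of \cite{DJPR} gives $\limsup_{\lambda\to\infty}A(\lambda)^2/\lambda\le(D!)^{1/D}$, so we need $1/(4R)>(D!)^{1/D}$. Walks that only increase coordinates form a $d$-ary subtree of the path tree. So $m_j\ge\mathrm{Cat}_j\,d^j$, where $\mathrm{Cat}_j$ is the Catalan number, and $1/(4R)\ge d$. For $d\ge3$ we have $(2d)!<d^{2d}$, by induction from $720<729$.

For $d=2$, the $4$-regular tree has $232$ and $2092$ closed walks of lengths $6$ and $8$ at its root. Up to depth $4$, the path tree lacks only the $8$ walks around a unit square. So $m_3=232$ and $m_4=2084$, and $1/(4R)\ge m_4/(4m_3)>2.24>24^{1/4}$.
\end{proof}

The idea of the next proof is that bounds on $p_k(N)$ continue the curve $yA(x)=1$ analytically, and that bounds up to density $1/2$ would continue it smoothly through $x=-R$. We use a factorization of the kind introduced by Spitzer \cite{Sp}, and a subharmonicity argument modeled on the scarcity theorem of spectral theory \cite[Section 3.4]{Au}.

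\begin{proof}[\textbf{Proof of Theorem \ref{fail}}]
We first choose constants. Take $\lambda$ from Lemma \ref{gap}, and put
\[
y_0=1/A(\lambda)<1,\qquad z_1=\lambda y_0^2,\qquad z_*=R/A(-R)^2 .
\]
By Lemma \ref{half}, $z_*\le4R<z_1$. Fix $z_2\in(z_*,z_1)$, and then $z_0\in(0,z_*)$ so small that
\begin{equation}\label{z0}
\sum_{k\ge1}eR^{-k}4^{3k+1}(z_0z_1/z_2)^k\le\tfrac12 .
\end{equation}
Put $\kappa=\log(z_2/z_*)/\log(z_2/z_0)>0$, and choose $Y>2$ with
\begin{equation}\label{Y}
(2-\kappa)\log(Y/y_0)<2\log(Y/2).
\end{equation}
Finally choose $\eps\in(0,1)$ with $z_2(2Y)^\eps<z_1y_0^\eps$, and let $\rho=1/(2+\eps)$.

Suppose that the theorem fails for this $\rho$ and every $c>0$. Since $f_k\le Z_\Lambda(\lambda)\lambda^{-k}$, we then have
\begin{equation}\label{hyp}
|p_k(N)|\le e^{o(N)}y_0^{-N}\lambda^{-k}\qquad\text{uniformly for }k\le\rho N .
\end{equation}

\emph{Factorization.} Split the series
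\[
-\log(1-yA(x))=\sum_{N\ge1}\sum_{k\ge0}\frac{p_k(N)}Nx^ky^N
\]
as $\Sigma+\Sigma'$, where $\Sigma$ contains the terms with $k<\rho N$. Let
\[
W=e^{-\Sigma}=(1-yA(x))e^{\Sigma'}.
\]
By the first expression, every nonconstant monomial $x^ky^N$ of $W$ has $N>k/\rho$. By the second, it has $N\le k/\rho+1$. Hence $W(x,y)=V(xy^2,y)$, where
\[
V(z,y)=1-y\sum_{k\ge0}\alpha_kz^ky^{\lfloor\eps k\rfloor},\qquad\alpha_0=1 .
\]

Lemma \ref{half} gives $|p_k(N)|\le2^NR^{-k}$. So $|\Sigma|\le1$ for $|x|\le R$ and $|y|\le1/4$, and Cauchy's estimate gives $|\alpha_k|\le eR^{-k}4^{3k+1}$. The same bound on $p_k$ shows that $\Sigma'$ converges for $|y|\le2$ and small $x$. Thus, for small $x$,
\begin{equation}\label{curve}
V\bigl(\phi(x),1/A(x)\bigr)=0,\qquad\text{where }\phi(x)=x/A(x)^2 .
\end{equation}

By \eqref{hyp}, $\Sigma$ converges for $|x|<\lambda$ and $|y|<y_0$, so $\limsup|\alpha_k|^{1/k}\le(z_1y_0^\eps)^{-1}$. Hence $V$ is holomorphic near $\{|z|\le z_2,\ |y|\le2Y\}$. Also by \eqref{hyp}, the series $-\log V=\sum_{k<\rho N}p_k(N)z^ky^{N-2k}/N$ converges for $|z|<z_1$ and $|y|<y_0$. So $V$ has no zeros there.

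For $x\in[-R,0]$ we have $|\phi(x)|\le z_*$ and $1/A(x)\le2$. So \eqref{curve} extends to this whole interval, and $y_*=1/A(-R)\le2$ is a zero of $V(-z_*,\cdot)$.

\emph{This zero is simple.} Let $h(z)$ be the largest value of $\sum\log(Y/|y_j|)$ over collections of at most two zeros of $V(z,\cdot)$ in $|y|<Y$. Zeros are counted with multiplicity, and the empty sum is $0$.

The function $h$ is subharmonic near $|z|\le z_2$. Indeed, locally in $z$ we can choose a circle $|y|=Y'\in(Y,2Y)$ free of zeros. The numbers $Y/y_j$ with $|y_j|<Y'$, their pairwise products and $1$ are together the roots of a monic polynomial with holomorphic coefficients. The function $h$ is the logarithm of the spectral radius of its companion matrix, which is subharmonic by Vesentini's theorem \cite[Section 3.4]{Au}.

Since all zeros have $|y_j|\ge y_0$, we have $h\le2\log(Y/y_0)$ for $|z|\le z_2$. For $|z|\le z_0$ and $|y|=Y$, the bound $Y^\eps\le z_1/z_2$ and \eqref{z0} give $|V+y|\le1+Y/2<Y$. By Rouch\'e's theorem there is then only one zero, so $h\le\log(Y/y_0)$ for $|z|\le z_0$. The three circles theorem gives $h(-z_*)\le(2-\kappa)\log(Y/y_0)$. If $y_*$ were a multiple zero, we would have $h(-z_*)\ge2\log(Y/2)$, contrary to \eqref{Y}.

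\emph{The contradiction.} By the implicit function theorem there is a holomorphic $\eta$ near $-z_*$ with $1/A(x)=\eta(\phi(x))$ for real $x$ slightly larger than $-R$. For these $x$ we have $x=\psi(\phi(x))$, where $\psi(z)=z/\eta(z)^2$.

If $\psi'(-z_*)\ne0$, then $F=-\log(\eta\circ\psi^{-1})$ continues analytically through $-R$. This contradicts Pringsheim's theorem for $F^+$. If $\psi'(-z_*)=0$, then Lemma \ref{edge} gives
\[
x+R=O\bigl(|\phi(x)+z_*|^2\bigr)=O\bigl((x+R)^{4/3}\bigr)\qquad\text{as }x\downarrow-R,
\]
which is also impossible.
\end{proof}

\subsection{High dimension}

In this subsection we replace $x$ by $x/D$ and keep the same symbols. This divides both $f_k$ and $p_k$ by $D^k$, and $\nu$ is now supported in $[0,b]$, where $b=1/R\le4$. Lemma \ref{edge} is unchanged. We write $o_d(1)$ for a quantity independent of the torus that tends to $0$ as $d\to\infty$.

A vertex at depth $i$ of the path tree has between $D-i$ and $D$ children. So the moments of $\nu$ tend to the Catalan numbers. Hence $\nu$ tends to the law $\nu_\infty$ of the square of a semicircular variable on $[-2,2]$, and $b\to4$. For $u>0$ put
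\[
\Phi(u)=\frac12\int\log|1-\sigma/u|\,d\nu(\sigma),\qquad\omega(u)=\nu((u,b]).
\]
Define $F_\infty$ and $\Phi_\infty$ in the same way as $F$ and $\Phi$, using $\nu_\infty$. Then $F\to F_\infty$ and $F'\to F_\infty'$ locally uniformly on $[0,\infty)$. We also have
\begin{equation}\label{conv}
\Phi\le\Phi_\infty+o_d(1)\ \text{ on compact subsets of }(0,4],\qquad\Phi(b)=\Phi_\infty(4)+o_d(1).
\end{equation}
For the first claim, truncating the logarithm from below shows that $\limsup\Phi(u_d)\le\Phi_\infty(u)$ whenever $u_d\to u$, and $\Phi_\infty$ is continuous by the formula below. For the second, use $\Phi(b)=F(-R)\ge F(-(1-t)R)-Ct^{2/3}$, and let $d\to\infty$ and then $t\to0$.

The logarithmic potential of the semicircle law is $\xi^2/4-1/2$ at $\xi\in[-2,2]$. Therefore
\[
\Phi_\infty(u)=\tfrac u4-\tfrac12-\tfrac12\log u\qquad(0<u\le4).
\]
The function $1-2\lambda F_\infty'(\lambda)$ is the Catalan generating function at $-\lambda$. So for $0<\rho<1/2$ the solution of $\lambda F'_\infty(\lambda)=\rho$ is $\lambda_\rho=2\rho/(1-2\rho)^2$. Define
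\begin{align*}
s(\rho)&=F_\infty(\lambda_\rho)-\rho\log\lambda_\rho=-\rho\log(2\rho)-(1-2\rho)\log(1-2\rho)-\rho,\\
\tau(\rho)&=\Phi_\infty(4)+\rho\log4=\tfrac12-(1-2\rho)\log2 .
\end{align*}
The formula for $s$ comes from integrating $s'=-\log\lambda_\rho$. The function $s-\tau$ is strictly concave, positive at $0$ and negative at $1/2$. So it has a unique zero, and this is the root $\rho^*$ of \eqref{rhostar}. We will use the following observation.
\begin{quote}
$(*)$ If $\lambda_\rho\ge1/4$, then $\Phi_\infty(u)+\rho\log u$ is convex on $[1/\lambda_\rho,4]$, is less than $s(\rho)$ at the left endpoint, and equals $\tau(\rho)$ at the right endpoint.
\end{quote}
The strict inequality holds because $|1-\lambda\sigma|<1+\lambda\sigma$ for $\sigma>0$.

The function $B(u)=A(-1/u)^N$ is analytic off $[0,b]$ and equals $\sum_k(-1)^kp_k(N)u^{-k}$ near infinity. It is bounded away from a neighborhood of $u=0$, and its boundary values on the two sides of the cut are $e^{N\Phi(u)\pm i\pi N\omega(u)/2}$ almost everywhere. Shrinking a large circle gives, for $u_0>0$ and any polynomial $Q=\sum q_ku^k$,
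\begin{equation}\label{contour}
\sum_k(-1)^kq_kp_k(N)=\frac1{2\pi i}\int_{|u|=u_0}BQ\,\frac{du}u-\frac1\pi\int_{u_0}^be^{N\Phi}\sin\Bigl(\frac{\pi N\omega}2\Bigr)Q\,\frac{du}u .
\end{equation}
The last term is omitted if $u_0\ge b$.

\begin{proof}[\textbf{Proof of Theorem \ref{threshold}(a)}]
Choose $\rho_2\in(\rho_1,\rho^*)$ and let $\lambda_1=\lambda_{\rho_2}$. For large $d$ we have $\rho(\lambda_1)>\rho_1$, so by Lemma \ref{saddle} it is enough to check \eqref{need}. Apply \eqref{contour} with $Q=(-u)^k$ and $u_0=1/\lambda$. By \eqref{minorF}, the circle contributes $J+O(Me^{-ck})$.

The last term occurs only if $\lambda>1/4$, and its integrand has absolute value at most
\[
\frac Mu\exp\Bigl(N\bigl[\Phi(u)+\lambda F'(\lambda)\log(\lambda u)-F(\lambda)\bigr]\Bigr).
\]
With $F_\infty$ and $\Phi_\infty$ in place of $F$ and $\Phi$, the bracket is continuous on the compact set $\{1/4\le\lambda\le\lambda_1,\ 1/\lambda\le u\le4\}$. It is negative there by $(*)$, since $\tau<s$ below $\rho^*$. By \eqref{conv}, the bracket itself is at most $-c$ for large $d$. So the last term is $O(Me^{-cN})$.
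\end{proof}

Above $\rho^*$ the integrand on the cut is larger than that on the circle, but it oscillates. We choose $Q$ to remove the oscillation near $b$ and to amplify that part of the cut.

\begin{proof}[\textbf{Proof of Theorem \ref{threshold}(b)}]
Write $\lambda,s,\tau$ for $\lambda_{\rho_1},s(\rho_1),\tau(\rho_1)$. Then $\tau>s$, and $\lambda>1$ because $\rho_1>1/4$. Let $u_0=1/\lambda$. We will choose a small $\eps$, then a much smaller $\delta$, then a large $d$, and finally a wide torus. Until the last step, $c$ and $C$ depend only on $\rho_1$. We may assume $b\ge3$.

Let $H=\lfloor N\omega(b-\delta)/2\rfloor$, and put
\[
\sigma_j=\sup\{u:\omega(u)\ge2j/N\}\quad(1\le j\le H),\qquad P(u)=\prod_{j=1}^H(u-\sigma_j).
\]
Each $\sigma_j$ lies in $[b-\delta,b]$ and satisfies $\nu([\sigma_j,b])\ge2j/N$. So Lemma \ref{edge} gives
\begin{equation}\label{nodes}
H\le C\delta^{2/3}N\le\eps N,\qquad b-\sigma_j\ge c(j/N)^{3/2}.
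\end{equation}
If $u\in[b-\delta,b]$ is not one of the $\sigma_j$, exactly $\lfloor N\omega(u)/2\rfloor$ of them exceed $u$. Hence $P\sin(\pi N\omega/2)\ge0$ on $[b-\delta,b]$.

Let $E(u)$ be the Chebyshev polynomial of degree $\lfloor\eps N\rfloor$ evaluated at $2u/(b-\delta)-1$. Then $|E|\le1$ on $[0,b-\delta]$, $E\ge1$ on $[b-\delta,b]$, and $E\ge ce^{c\eps\sqrt\delta N}$ on $[b-\delta/2,b]$. We apply \eqref{contour} to
\[
Q(u)=u^{\lceil\rho_1N\rceil}P(u)E(u).
\]
We have $\sum|q_k|\le e^{C\eps N}$, and for small $\eps$ only degrees in $[\rho_1N,\rho_2N]$ occur.

On the circle $|B|\le A(\lambda)^N$, so the circle contributes at most
\begin{equation}\label{part1}
\exp\bigl(N[s+C\eps+o_d(1)]\bigr).
\end{equation}
By $(*)$, \eqref{conv} and the bound $|P|\le4^H$ on $[0,4]$, the interval $[u_0,b-\delta]$ contributes at most
\begin{equation}\label{part2}
C\exp\bigl(N[\tau+C\delta^{2/3}+o_d(1)]\bigr).
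\end{equation}

On $[b-\delta,b]$ the integrand is nonnegative, so we may bound the integral below using only $I=[b-2N^{-2},b-N^{-2}]$. On $I$, Lemma \ref{edge} gives $c'_dN^{-2d}\le\omega\le CN^{-4/3}$ for some $c_d'>0$, so the sine is $e^{-o(N)}$. By \eqref{nodes} and $H!\ge(H/e)^H$,
\[
P(u)\ge\prod_{j=1}^Hc(j/N)^{3/2}\ge\exp\bigl(-CN\delta^{2/3}\log(1/\delta)\bigr)\qquad(u\in I).
\]

For $\sigma<b$, the average of $\log|u-\sigma|$ over $u\in I$ tends to $\log(b-\sigma)$. It is also at least $\log(b-\sigma)-C$, as one sees by treating $b-\sigma\ge4N^{-2}$ and $b-\sigma<4N^{-2}$ separately. This lower bound is $\nu$-integrable by Lemma \ref{half}. By Fatou's lemma, the average of $\Phi$ over $I$ is at least $\Phi(b)-o(1)$ as $N\to\infty$. Jensen's inequality then gives $\int_Ie^{N\Phi}\ge e^{N\Phi(b)-o(N)}$. Using \eqref{conv}, we find that the integral over $[b-\delta,b]$ is at least
\begin{equation}\label{part3}
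\exp\bigl(N[\tau+c\eps\sqrt\delta-C\delta^{2/3}\log(1/\delta)-o_d(1)-o(1)]\bigr).
\end{equation}

Choose $\eps$ with $C\eps<(\tau-s)/4$. Choose $\delta$ so small that $\delta^{2/3}\log(1/\delta)$ is negligible beside $\eps\sqrt\delta$, and $d$ so large that the terms $o_d(1)$ are negligible too. For large $N$, \eqref{part3} then exceeds the sum of \eqref{part1}, \eqref{part2} and $e^{N\tau}$ by an exponential factor. So the left side of \eqref{contour} has absolute value at least $e^{N\tau}$, and some $k\in[\rho_1N,\rho_2N]$ has $|p_k(N)|\ge e^{N(\tau-C\eps)}$. On the other hand, as $\ell\to\infty$,
\[
f_k(\Lambda)\le Z_\Lambda(\lambda)\lambda^{-\rho_1N}=\exp\bigl(N[s+o_d(1)+o(1)]\bigr).
\]
This proves the claim with $c=(\tau-s)/2$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{fail} needs a torus of every large volume, which is why it uses $\Lambda_N$. We have proved exponential failure on $T_n^d$ itself only for large $d$.
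\end{remark}

\section{Application to Chromatic Polynomials}\label{secchrom}

Let $\chi_n(q)$ be the chromatic polynomial of the grid graph on $T_n^d$, let $N=n^d$, and let $a_k(n)$ be the absolute value of its coefficient of $q^{N-k}$. Answering a question of Stanley, Schneider \cite{Sch} showed that there is a sequence $r_k$ of binomial type with $a_k(n)=r_k(N)$ for fixed $k$ and large $n$.

\begin{theorem}
For $n\ge3$ we have $a_k(n)=r_k(N)$ for all $k\le n-2$, while $a_{n-1}(n)=r_{n-1}(N)-dn^{d-1}$. Moreover, there are $c,\rho>0$, depending on $d$, such that $|r_k(N)-a_k(n)|\le e^{-cn}a_k(n)$ for all large $n$ and all $k\le\rho N$.
\end{theorem}

\begin{proof}
Put $Z_n(x)=\sum_ka_k(n)x^k=(-x)^N\chi_n(-1/x)$. By the expansion of $\chi_n$ over edge subsets, $Z_n$ counts collections of vertex-disjoint connected subgraphs with at least one edge each. A subgraph $(V,E)$ has weight $|V|-1$ and carries the sign $(-1)^{|E|-|V|+1}$.

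Take as figures the corresponding signed subgraphs of $\Z^d$, one from each translation class. Formula \eqref{mayer} and the first claim of Theorem \ref{exact} remain valid when each cluster is multiplied by the signs of its tiles, since lifting preserves them. A figure of weight $w$ has diameter at most $w$, so $L\ge n$. Hence the signed count of placements agrees with $A^N$ modulo $x^n$.

A connected subgraph of the torus with at most $n$ vertices is the projection of a unique tile unless it contains a cycle winding around the torus. In that case it is one of the $dn^{d-1}$ straight cycles, each of weight $n-1$ and sign $-1$. So
\[
Z_n\equiv A^N-dn^{d-1}x^{n-1}\pmod{x^n},
\]
which proves the exact statements.

Sokal \cite{So} proved that the chromatic roots of a graph of maximum degree $2d$ have modulus less than $16d$. So $F_n=N^{-1}\log Z_n=\sum_jb_jx^j$ has $b_1=d$ and real coefficients with $|b_j|\le(16d)^j$. In particular the $F_n$ are uniformly bounded on a fixed disk. Since $1-\cos j\theta\le j^2(1-\cos\theta)$, for small $\lambda$ and $|\theta|\le\pi$ we have
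\[
F_n(\lambda)-\operatorname{Re}F_n(\lambda e^{i\theta})\ge(1-\cos\theta)\Bigl(d\lambda-\sum_{j\ge2}j^2(16d\lambda)^j\Bigr)\ge c\lambda\theta^2 .
\]
This replaces Lemma \ref{minor}. The proof of Lemma \ref{saddle} uses only this estimate, uniform boundedness and the order of vanishing of $F_n-F$, so it applies with $n-1$ in place of $L$. Finally, \eqref{need} follows from Cauchy's formula as in Theorem \ref{dense}.
\end{proof}

\end{document}
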